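# Groups of points on principally polarized abelian varieties over finite fields

Claude

*Autonomous unpublished manuscript*

This paper determines which finite groups occur as groups of rational points on the principally polarized members of an isogeny class of abelian varieties over $\mathbf F_q$. The answer is valid in every dimension $g$ and at every prime, including $2$. It requires a mild hypothesis on the isogeny class, described below.

The order of $A(\mathbf F_q)$ is the value $f(1)$ of the Weil polynomial, but the structure of this group varies within the isogeny class. For elliptic curves the possibilities were found by Tsfasman, Rück and Voloch ([Ts], [Rü], [Vo]). The basic result in higher dimension is due to Rybakov ([Ry1] Thm. 1). Suppose that $f$ has no multiple roots. Then an abelian group of order $f(1)$ occurs if and only if, at each prime, the Newton polygon of $f(1-X)$ lies on or above the Hodge polygon of the group. This is a converse to Mazur's inequality. Rybakov also treated all abelian surfaces ([Ry2]), and [MS] studies the relation with endomorphism rings.

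Rybakov's construction takes no account of polarizations. On the other hand, Howe ([Ho]) gave conditions for an isogeny class to contain a principally polarized variety, and [HNR] determines the classes that contain the Jacobian of a curve of genus two. To our knowledge, the question of which groups these distinguished members carry has remained open for every $g\ge2$.

It turns out that no comparison of polygons can answer it. The Hodge polygon has to be raised by an amount depending on $q-1$, and there is in addition a parity condition. To illustrate this let $g=2$ and $f=X^4+b_1X^3+\cdots$. Fix a prime $\ell$ with valuation $v$, put $e=v(q-1)$, and let $a_1\le\dots\le a_4$ be the exponents of the $\ell$-part of the group. Our condition at $\ell$ is that $a_2\le e$ and that $N=v(2q+2+b_1)$ satisfies
$$N\ge a_1+a_3\qquad\text{or}\qquad N-a_1-a_2-2\max(a_3-e,0)\in\{0,2,4,\dots\}.$$

The first three sections solve the underlying local problem completely. They determine all cokernels of $1-F$ for symplectic similitudes $F$ over $\mathbf Z_\ell$ with multiplier $q$ and given characteristic polynomial (Theorem 1.1). Necessity comes from an expansion in Pfaffians. For sufficiency we describe $F$ by a generating function, in the classical sense of symplectic geometry, and assemble its matrix from a partial fraction decomposition, as is done for bordered matrices in inverse eigenvalue problems. One of the pieces is a symmetric version of the weighted companion matrix in [Ry1]. From that paper we also borrow the device of recognizing a cokernel by divisibility and a determinant.

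The last section contains our main result, Theorem 4.2. If $f$ has no multiple roots, the local conditions characterize the groups that occur on varieties with a polarization of degree prime to $q-1$. The polarization can be taken to be principal if each CM factor of $\mathbf Q[\pi]$, with $\pi$ the Frobenius, is ramified over its real subfield at a finite prime not dividing $q(1-\pi)$. For fixed $g$, the proportion of isogeny classes satisfying both hypotheses tends to one as $q\to\infty$. For the remaining classes we prove that the conditions are necessary for a principal polarization, but not that they are sufficient.

We fix a power $q$ of a prime $p$. For a prime $\ell$ we put $O=\mathbf Z_\ell$, let $v$ be the valuation with $v(\ell)=1$, and write $\eta=1-q$ and $e=v(\eta)$. The set $\mathbf N$ contains $0$, and $x^\pm=\max(\pm x,0)$.

## 1. Admissible exponents

Let $h(t)=\sum_{k=0}^g h_kt^k\in O[t]$ with $h_g=(-1)^g$ and $h_0\ne0$, and put
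$$f(X)=X^g\,h\big((1-X)(1-q/X)\big).$$
The Weil polynomial of an abelian variety is of this form. Let $a=(a_1\le\dots\le a_{2g})$ be nonnegative integers with sum $v(h_0)$, and put $n_i=a_i-e$.

For $I\subseteq\{1,\dots,2g\}$ we write $a(I)$, $n(I)$, $n^\pm(I)$, $|n|(I)$ for the corresponding sums over $I$. If $I$ has $2k$ elements, then $I'$ denotes its $k$ smallest and $I''$ its $k$ largest elements. We define
$$w(I)=\sum_{i\notin I}a_i+2n^+(I'),\qquad I_k=\{2g-2k+1,\dots,2g\}.$$

**Definition:** *The sequence $a$ is admissible for $f$ if, for each $1\le k\le g$, at least one of the following holds:*

*(A) $v(h_k)\ge w(I)$ for some $I\neq I_k$ with $2k$ elements;*

*(B) $v(h_k)-w(I_k)\in2\mathbf N$.*

For $k=g$ this says that $a_g\le e$, the familiar restriction coming from the Weil pairing. It is convenient to write
$$w(I)=v(h_0)-2ke-W(I)\qquad\text{with}\qquad W(I)=n(I'')-|n|(I').\tag{1}$$
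Since $x+|x|$ is nondecreasing, $W(I)$ is the maximum of $n(J)-|n|(I\setminus J)$ over all $J\subset I$ with $k$ elements.

A *model* of $(f,a)$ is a free $O$-module $T$ of rank $2g$ with a perfect alternating form $\psi$ and an endomorphism $F$ such that
$$\psi(Fx,Fy)=q\psi(x,y),\qquad\det(X-F)=f(X),\qquad T/(1-F)T\cong\bigoplus_i O/\ell^{a_i}.$$
Until the end of Section 3 we assume that $\ell\neq p$.

**Theorem 1.1:** *A model of $(f,a)$ exists if and only if $a$ is admissible for $f$.*

Proof of necessity: The adjoint of $M=1-F$ is $M^*=1-qF^{-1}$. Choose bases $(\mathbf x_i)$ and $(\mathbf y_i)$ of $T$ with $M\mathbf x_i=\ell^{a_i}\mathbf y_i$, and define $\mathbf x_j^*$ by $\psi(\mathbf y_i,\mathbf x^*_j)=\delta_{ij}$. The vectors $\ell^{-a_j}M^*\mathbf x_j^*$ then form the basis dual to $(\mathbf x_i)$. In particular
$$F\mathbf x_i\equiv\mathbf x_i,\qquad F\mathbf x^*_i\equiv q\mathbf x^*_i\pmod{\ell^{a_i}}.\tag{2}$$
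Let $A$, $A^*$ and $\Omega$ be the Gram matrices of $(\mathbf x_i)$, $(\mathbf x_i^*)$ and $(M\mathbf x_i)$. With $\Delta={\rm diag}(\ell^{a_i})$ we have $\Omega^{-1}=-\Delta^{-1}A^*\Delta^{-1}$. Since $\det(M^*M-t)=h(t)^2$, we also have ${\rm Pf}(\Omega-tA)/{\rm Pf}(\Omega)=h(t)/h_0$. Expanding the Pfaffian of a sum and using Jacobi's formula for complementary Pfaffians, we obtain
$$h_k=\sum_{|I|=2k}\pm\, h_0\,\ell^{-a(I)}\,{\rm Pf}(A_I)\,{\rm Pf}(A^*_I),\tag{3}$$
where the subscript denotes the principal submatrix.

For $i<j$ it follows from (2) that $\eta A_{ij}$ and $\eta A^*_{ij}$ are divisible by $\ell^{a_i}$. Hence these entries have valuation at least $n_i^+$, and both Pfaffians in (3) have valuation at least $n^+(I')$. The term indexed by $I$ therefore has valuation at least $w(I)$. For $k=g$ this gives $w(I_g)=0$, which is (B).

Now let $k<g$ and suppose that (A) fails. Put
$$P={\rm Pf}(A_{I_k}),\quad P^*={\rm Pf}(A^*_{I_k}),\quad c=n^+(I_k'),\quad d=\min_{I\ne I_k}w(I)-w(I_k).$$
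By (3),
$$v(h_k)-w(I_k)=(v(P)-c)+(v(P^*)-c)<d,\tag{4}$$
and both summands are nonnegative. It suffices to show that $v(P)=v(P^*)$.

Write $\mathbf x^*_i=\sum_j c_{ij}\mathbf x_j$. By (2), $M\mathbf x_i^*$ is divisible by $\ell^{\min(a_i,e)}$. As $c_{ij}$ is integral, this implies $v(c_{ij})\ge n_j^--n_i^-$. We have
$$P^*=\sum_{|J|=2k}\det(c_{ij})_{i\in I_k,j\in J}\,{\rm Pf}(A_J).$$
The term indexed by $J$ has valuation at least $c+\kappa(J)-\kappa(I_k)$, where $\kappa(J)=n^-(J)+n^+(J')$.

Note that $W(J)=n^+(J'')-\kappa(J)$. If $J\ne I_k$, then $J_1=J'\cup I_k''$ is also different from $I_k$, and $\kappa(J_1)\le\kappa(J)$. Thus
$$d\le W(I_k)-W(J_1)=\kappa(J_1)-\kappa(I_k)\le\kappa(J)-\kappa(I_k).$$
We conclude that $P^*\in PO+\ell^{c+d}O$. The same argument with $M^*$ in place of $M$ gives $P\in P^*O+\ell^{c+d}O$. By (4) both valuations are less than $c+d$, so they are equal. $\square$

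## 2. Partial fractions

In this section and the next, $a$ is admissible. We put
$$\Phi(\tau)=h(\eta^2\tau)/h_0=\sum_k\gamma_k\tau^k,$$
so that $v(h_k)-w(I)=v(\gamma_k)+W(I)$ by (1).

We first sort the numbers $n_i$, counted with multiplicity, into three lists. Remove the largest and call it $p_1$. Suppose that $p_1,\dots,p_k$ and $\mu_1,\dots,\mu_{k-1}$ have been removed and that at least three numbers are left. Consider the largest of them and, among the others, one of least absolute value, preferring a nonpositive one if there is a choice. If that absolute value is at most the largest number, remove the two numbers and call them $p_{k+1}$ and $\mu_k$ respectively. Otherwise, or if only one number is left, stop.

The result consists of $p_1,\dots,p_{s+1}$, of $\mu_1,\dots,\mu_s$, and of the remaining numbers $r_1\ge\dots\ge r_{2u+1}$, where $s+u+1=g$. Put $m_i=|\mu_i|$ and $x_j=|r_j|$. At most $g$ of the $n_i$ are positive, and the procedure gives the following properties.

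(a) The $p_i$ are the $s+1$ largest numbers, in decreasing order. We have $m_1\le\dots\le m_s\le\min(p_{s+1},x_1)$.

(b) We have $x_1\le\dots\le x_{2u+1}$ and $r_{2u+1}\le0$. If $u\ge1$, then $r_2<0$ and $r_1<x_2$.

(c) If $\mu_i>0$ and $r_j\le 0$, then $\mu_i<x_j$.

At most $u$ of the numbers $\mu_i$ and $r_j$ are positive. List them as $y_1\ge\dots\ge y_u$, filling up with zeros. Then $y_1\le x_1$, and $y_1=r_1$ if $r_1>0$. For $1\le j\le u$ define
$$\sigma_j=2y_j-x_{2j-1}-x_{2j},\qquad \Sigma_j=(x_{2j-1}+2\mathbf N)\cup(x_{2j}+\mathbf N)\cup\{\infty\}.$$
By (b) and (c) we have $0>\sigma_1\ge\dots\ge\sigma_u\ge-2e$. If $\sigma_j=\sigma_{j+1}$, then $y_j=y_{j+1}$ and $r_{2j-1}=\dots=r_{2j+2}$. If $\sigma_j=-2e$, then $y_j=0$ and $r_{2j-1}=r_{2j}=-e$. Finally put
$$U_k=\sum_{i\le k}(p_i-m_i)\quad(0\le k\le s),\qquad C_j=U_s+p_{s+1}+\sum_{i<j}\sigma_i\quad(1\le j\le u+1).$$
The sequence $U_k$ is nondecreasing.

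**Lemma 2.1:**

*i. $v(\gamma_k)\ge-U_k$ for $0\le k\le s$;*

*ii. $v(\gamma_{s+j})+C_j\in\Sigma_j$ for $1\le j\le u$;*

*iii. $v(\gamma_g)+C_{u+1}=x_{2u+1}$.*

Proof: By (a), $m_1,\dots,m_s$ are the smallest absolute values. Hence $W(I)\le U_k$ if $|I|=2k\le2s$, which gives i.

Let $k=s+j$ with $1\le j\le u+1$. The $2k$ largest numbers are the $p_i$, the $\mu_i$ and $r_1,\dots,r_{2j-1}$. Therefore
$$W(I_k)=\sum_ip_i-\sum_im_i+2\sum_{i<j}y_i-\sum_{i<2j}x_i=C_j-x_{2j-1}.$$
This gives iii.

For ii. it suffices to show that $W(I)\le C_j-x_{2j}$ for $I\ne I_k$. Choose $i\in I\setminus I_k$ and $i_1\in I_k\setminus I$, so that $n_i\le-x_{2j}$ and $n_{i_1}\ge-x_{2j-1}$. We claim that replacing $i$ by $i_1$ raises $W$ by at least $x_{2j}-x_{2j-1}$. Repeating this replacement then proves the bound.

We use the description of $W$ as a maximum. If $i\in I''$ or $|n_{i_1}|\le x_{2j-1}$, put $i_1$ in the place of $i$. Otherwise $i\in I'$ and $n_{i_1}>x_{2j-1}$. Outside the $s+1$ largest indices we have $n^+\le x_1$, so $i_1$ is among those indices. Since $k\ge s+1$, the set $I''$ contains an index $i_2$ that is not among them. Put $i_1$ in the place of $i_2$, and $i_2$ in the place of $i$. The gain is $n_{i_1}+|n_i|-2n_{i_2}^+\ge x_{2j}-x_{2j-1}$. $\square$

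Let $u_0$ be the number of $j$ with $\sigma_j=-2e$, and let $u_1=u-u_0$. A *run* is a maximal interval in $\{1,\dots,u_1\}$ on which $\sigma_j$ is constant. If $r_1>0$, then $\{1\}$ is a run, which we call *exceptional*. To a run of length $d$ we attach the unramified extension $L/\mathbf Q_\ell$ of degree $d$, with ring of integers $O_L$. These extensions allow us to handle repeated slopes even when $\ell$ is small.

**Lemma 2.2:** *Let $j$ belong to a run. There is a $z\in L$ of valuation $\sigma_j$, with $\ell^{-\sigma_j}z$ generating the residue field, that has the following property. Every $\zeta\in L$ with $v(\zeta)\in\Sigma_j$ can be written as*
$$\zeta=\frac{\delta b_1^2-(1+\eta z)\beta b_1b_2+\alpha b_2^2}{\alpha\delta},\tag{5}$$
*where $\alpha,\beta,\delta\in L$ satisfy $v(\alpha)=r_{2j}$, $v(\delta)=r_{2j-1}$ and $\alpha\delta=z\beta^2$, and where $b_1\in O_L$ and $b_2\in O_L\cap\delta O_L$. Here $v(\beta)=0$ for the exceptional run, and $v(\beta)=-y_j$ otherwise.*

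Proof: Such $\alpha,\beta,\delta$ exist for any $z$ of valuation $\sigma_j$. Multiplying all three by a unit divides the right side of (5) by that unit. So we only have to realize every valuation in $\Sigma_j$.

Taking $b_1=0$ or $b_2=0$ gives $x_{2j-1}+2\mathbf N$, $x_{2j}+2\mathbf N$ and $\infty$. If $\sigma_j$ is odd, this is all of $\Sigma_j$. In that case $d=1$, and we take $z=\ell^{\sigma_j}$.

Suppose that $\sigma_j=-2c$, so that $0<c<e$. Let $b\in O_L$ lift a generator of the multiplicative group of the residue field, and put
$$z=\ell^{-2c}\,\frac{\ell+\ell^cb-b^2}{1-\eta\ell^{-c}b}.$$
Then $\ell^{2c}z\equiv-b^2$ modulo $\ell$. This generates the residue field, because $b^2$ has order at least $(\ell^d-1)/2>\ell^{d/2}-1$. The elements $b_1=b$ and $b_2=\ell^c\delta/\beta$ are allowed, and they give
$$\alpha\zeta=b^2-(1+\eta z)\ell^cb+\ell^{2c}z=\ell.$$
Multiplying them by powers of $\ell$ gives the missing valuations $x_{2j}+1+2\mathbf N$. $\square$

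We fix such a $z$ for each run and put $\Pi(\tau)=\prod_{\rm runs}{\rm N}_{L/\mathbf Q_\ell}(1-\tau/z)$. This polynomial has $u_1$ distinct roots. There is therefore a unique decomposition
$$R(\tau):=\frac{\ell^{C_1}\Phi(\tau)}{\tau^s\,\Pi(\tau)}=\sum_{l=-s}^{u_0+1}\rho_l\tau^l-\sum_{\rm runs}{\rm Tr}_{L/\mathbf Q_\ell}\frac{\zeta\tau}{1-\tau/z}\tag{6}$$
with $\rho_l\in\mathbf Q_\ell$ and one $\zeta\in L$ for each run. Write $x_*=x_{2u+1}$. This equals $e$ if $u_0>0$.

**Lemma 2.3:**

*i. $v(\rho_{-l})\ge C_1-U_{s-l}$ for $0\le l\le s$;*

*ii. $v(\zeta)\in\Sigma_j$ for the run containing $j$;*

*iii. $v(\rho_l)\ge x_*+2e(l-1)$ for $l\ge1$, with equality for $l=u_0+1$.*

Proof: i. These are Laurent coefficients of $R$ at $0$. Since $1/\Pi\in O[[\tau]]$, Lemma 2.1.i gives the bound.

ii. The set $\Sigma_j$ is constant along a run. Let $j$ be the first member of the run, and put $k=s+j$. We have
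$$\zeta=-\ell^{C_1}\Phi(z)\,z^{-s-1}\prod_{z'\ne z}(1-z/z')^{-1},$$
where $z'$ runs over the other roots of $\Pi$. The factor $1-z/z'$ has valuation $\sigma_j-v(z')$ if $z'$ belongs to an earlier run. Otherwise it is a unit, since the conjugates of $\ell^{-\sigma_j}z$ have distinct residues. Hence
$$v(\zeta)=C_j+v\Big(\sum_i\gamma_iz^{i-k}\Big).$$
Put $t_i=C_j+v(\gamma_i)+(i-k)\sigma_j$. By Lemma 2.1 we have $t_k\in\Sigma_j$, so it suffices to show that $t_i\ge x_{2j}$ for $i\ne k$. We use that lemma and the monotonicity of the $\sigma_j$.

- If $i=s+j'$ with $j'>j$, then $t_i\ge x_{2j'-1}\ge x_{2j}$.
- If $i=s+j'$ with $1\le j'<j$, then
$$t_i\ge\sigma_{j'}-\sigma_j+x_{2j'-1}=2(y_{j'}-y_j)+(x_{2j-1}-x_{2j'})+x_{2j}\ge x_{2j}.$$
- If $i\le s$, then $t_i\ge p_{s+1}-\sigma_j=(p_{s+1}+x_{2j-1}-2y_j)+x_{2j}$. The bracket is nonnegative: for $y_j>0$ both $p_{s+1}$ and $x_{2j-1}$ are at least $y_j$, and for $y_j=0$ we use $p_{s+1}\ge-x_1$.

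iii. These are Laurent coefficients of $R$ at infinity. There we have $\ell^{C_1}/\Pi=\ell^{C_{u_1+1}}\tau^{-u_1}\sum_{i\ge0}c_i\tau^{-i}$, with $c_0$ a unit and $v(c_i)\ge-2ei$. Thus
$$\rho_l=\ell^{C_{u_1+1}}\sum_{i\ge0}c_i\gamma_{s+u_1+l+i}.$$
By Lemma 2.1, $v(\gamma_{s+u_1+l+i})\ge-C_{u_1+1}+2e(l+i-1)+x_*$, with equality for $\gamma_g$. $\square$

## 3. Construction of the similitude

Let $D$ be a symmetric and $E$ an arbitrary bilinear form on a $\mathbf Q_\ell$-vector space. We put
$$\nu=\frac{1-X}{\eta},\qquad\nu'=\frac{1-q/X}{\eta},\qquad P=D+\nu'E+\nu E^t,$$
and from now on $\tau=\nu\nu'$. Then $\nu+\nu'=1+\eta\tau$. The value of $P$ at $X=1$ is $B:=D+E$.

**Lemma 3.1:** *Let $T=T_1\oplus T_2$ be a lattice with summands of rank $g$, on which $E$ and $\eta D$ are integral. Suppose that $E(T,T_1)=0$, that $E$ is perfect on $T_1\times T_2$, and that $\det(\eta P)$ is a unit times $X^{-g}f(X)$. If $\eta B$ has elementary divisors $\ell^{a_1},\dots,\ell^{a_{2g}}$, then $(f,a)$ has a model.*

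Proof: Replacing $T_2$ by the graph of a suitable map $T_2\to T_1$, we may assume that $E(T_2,T)=0$. In bases of $T_1$ and $T_2$ that are dual under $E$, we then have
$$\eta P=\begin{pmatrix}S_1&A^t-q/X\\ A-X&S_2\end{pmatrix}$$
with integral matrices, $S_1$ and $S_2$ being symmetric. The coefficient of $X^g$ in the determinant is $\pm\det A$, so $A$ is invertible. The equations
$$x'=Ax+S_2\xi',\qquad q\xi=S_1x+A^t\xi'$$
therefore define an endomorphism $F:(x,\xi)\mapsto(x',\xi')$ of $O^g\oplus O^g$. By the symmetry of the $S_i$, it multiplies the standard alternating form by $q$.

We may use $(x,\xi')$ as coordinates on the source. In these coordinates $F-X$ has the two components
$$(A-X)x+S_2\xi'\qquad\text{and}\qquad-\tfrac Xq\big(S_1x+(A^t-q/X)\xi'\big).$$
Hence $1-F$ is equivalent to $\eta B$, and $\det(X-F)$ is a unit multiple of $f$. Both polynomials are monic, so they are equal. $\square$

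We now prove sufficiency in Theorem 1.1. Our vector space is the direct sum of a line $\mathbf Q_\ell\mathbf c$ and of three kinds of pieces, which interact only through $\mathbf c$. All values of $D$ and $E$ that are not listed, or implied by the symmetry of $D$, are zero. We choose the pieces so that the Schur complement of $P$ on the line $\mathbf Q_\ell\mathbf c$ is $R(\tau)$.

**Step 1: The simple poles.** For each run write its $\zeta$ in the form (5), which is possible by Lemma 2.3.ii. On a plane $L\mathbf g\oplus L\mathbf g'$ put, for $\lambda,\lambda'\in L$,
$$D(\lambda\mathbf g,\lambda'\mathbf g)={\rm Tr}(\alpha\lambda\lambda'),\qquad D(\lambda\mathbf g',\lambda'\mathbf g')={\rm Tr}(\delta\lambda\lambda'),$$
$$E(\lambda\mathbf g,\lambda'\mathbf g')={\rm Tr}(\beta\lambda\lambda'),\qquad E(\lambda\mathbf g+\lambda'\mathbf g',\mathbf c)={\rm Tr}(b_1\lambda+b_2\lambda').$$
After extension of scalars, $P$ on this piece is the sum of the conjugates of $\left(\begin{smallmatrix}\alpha&\nu'\beta\\ \nu\beta&\delta\end{smallmatrix}\right)$. This matrix has determinant $\alpha\delta(1-\tau/z)$. The piece contributes
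$$-\tau\,{\rm Tr}\,\frac{\delta b_1^2-(1+\eta\tau)\beta b_1b_2+\alpha b_2^2}{\alpha\delta-\beta^2\tau}=-{\rm Tr}\frac{\zeta\tau}{1-\tau/z}-\eta\tau\,{\rm Tr}\frac{b_1b_2}\beta$$
to the Schur complement. We put $\chi=\sum_{\rm runs}{\rm Tr}(b_1b_2/\beta)\in O$.

**Step 2: The pole at infinity.** Take basis vectors $\mathbf v_1,\dots,\mathbf v_{u_0+1},\mathbf w_1,\dots,\mathbf w_{u_0}$, and write $\mathbf w_0=\mathbf c$. Put $E(\mathbf v_l,\mathbf w_{l-1})=1$ for all $l$, and
$$D(\mathbf v_l,\mathbf w_l)=\eta^{-1},\qquad D(\mathbf w_l,\mathbf w_l)=\eta^{-2l}\rho_l\qquad(1\le l\le u_0),$$
$$D(\mathbf v_{u_0+1},\mathbf v_{u_0+1})=-\eta^{2u_0}/\rho_{u_0+1}.$$
Eliminate first $\mathbf v_{u_0+1}$, and then the pairs $(\mathbf v_l,\mathbf w_l)$ in decreasing order. If $Y$ is the current diagonal entry at $\mathbf w_l$, eliminating this pair adds $\eta^2\tau Y$ to the entry at $\mathbf w_{l-1}$. The contribution of the piece is therefore $\sum_{l\ge1}\rho_l\tau^l$.

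By Lemma 2.3.iii, the determinant of $P$ on this piece is a constant of valuation $-(2u_0+1)x_*$. Moreover the matrix of $\ell^{x_*}B$ on it is invertible over $O$.

**Step 3: The pole at zero.** Take basis vectors $\mathbf e_i,\mathbf f_i$ for $1\le i\le s$, and write $\mathbf e_{s+1}=\mathbf c$. With parameters $\xi_1,\dots,\xi_{s+1}\in\ell^{p_{s+1}}O$ put, for $i\le s$,
$$E(\mathbf e_i,\mathbf f_i)=D(\mathbf e_i,\mathbf e_i)=\ell^{m_i},\qquad D(\mathbf f_i,\mathbf e_{i+1})=-\ell^{p_i},\qquad D(\mathbf e_i,\mathbf c)=\xi_i.$$
Put also $E(\mathbf c,\mathbf c)=\chi$ and $D(\mathbf c,\mathbf c)=\xi_{s+1}-\chi$. The determinant of $P$ on the span of the $\mathbf e_i,\mathbf f_i$ with $i\le s$ is $\pm\ell^{2\sum m_i}\tau^s$.

Let $\theta_i=U_s-U_{i-1}$ and $\mathbf u(\nu)=\sum_{i=1}^{s+1}\ell^{\theta_i}\nu^{i-s-1}\mathbf e_i$. Then $P(\mathbf f_i,\mathbf u(\nu))=P(\mathbf u(\nu'),\mathbf f_i)=0$ for all $i$. So $P(\mathbf c,\mathbf c)$ and the contribution of this piece add up to $P(\mathbf u(\nu'),\mathbf u(\nu))$. With $l=s+1-i$, this is
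$$\chi\eta\tau+\xi_{s+1}+\sum_{i=1}^s\Big(\xi_i\ell^{\theta_i}(\nu^{-l}+\nu'^{-l})+\ell^{m_i+2\theta_i}\tau^{-l}\Big).\tag{7}$$

The elements $\nu^{-1}$ and $\nu'^{-1}$ have sum $\tau^{-1}+\eta$ and product $\tau^{-1}$. Hence $\nu^{-l}+\nu'^{-l}$ is a monic polynomial of degree $l$ in $\tau^{-1}$ over $O$. Since $\theta_i$ is nonincreasing, the terms involving the $\xi_i$ run through the whole lattice
$$\bigoplus_{l=0}^s\ell^{C_1-U_{s-l}}O\,\tau^{-l}.$$
This lattice contains the terms $\ell^{m_i+2\theta_i}\tau^{-l}$, because $m_i+\theta_i\ge p_i\ge p_{s+1}$. By Lemma 2.3.i we can therefore choose the $\xi_i$ so that (7) equals $\chi\eta\tau+\sum_{l\le0}\rho_l\tau^l$.

The three steps together give the Schur complement $R(\tau)$ in (6).

**Step 4: The lattice.** For each run choose $O$-bases $(\mathbf g_j)$ of $O_L\mathbf g$ and $(\mathbf g_j')$ of $O_L\mathbf g'$, indexed by the run, such that $E(\mathbf g_j,\mathbf g'_{j'})=\ell^{v(\beta)}\delta_{jj'}$. This is possible because $L$ is unramified.

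Match the indices $i$ with $\mu_i>0$ bijectively with the nonexceptional $j$ with $y_j>0$, in such a way that $m_i=y_j$. For a matched pair put
$$\hat{\mathbf g}_j=\mathbf g_j+\ell^{-m_i}\mathbf e_i,\qquad\hat{\mathbf g}'_j=\mathbf g'_j-\ell^{-m_i}\mathbf f_i,\qquad\hat{\mathbf e}_i=\mathbf e_i.$$
For unmatched indices put $\hat{\mathbf g}_j=\mathbf g_j$, $\hat{\mathbf g}'_j=\mathbf g'_j$ and $\hat{\mathbf e}_i=\ell^{-m_i}\mathbf e_i$. Let $T_1$ be spanned by the $\hat{\mathbf e}_i,\hat{\mathbf g}_j,\mathbf v_l$. Let $T_2$ be spanned by the $\mathbf f_i,\hat{\mathbf g}'_j,\mathbf w_l$, including $\mathbf w_0=\mathbf c$. Both have rank $g$.

The form $E$ is integral on $T=T_1\oplus T_2$, and $E(T,T_1)=0$. In its matrix on $T_1\times T_2$, the only nonzero entry of the row $\mathbf v_1$ is a $1$ in the column $\mathbf c$. After deleting this row and column we are left with diagonal blocks $(1)$ and, for the matched pairs, $\left(\begin{smallmatrix}\ell^{m_i}&-1\\1&0\end{smallmatrix}\right)$. So $E$ is perfect on $T_1\times T_2$.

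Multiplying $R$ by the determinants of the pieces, we see that $\det P$ is a constant times $\Phi(\tau)$. In the basis without hats this constant has valuation
$$C_1+2\sum m_i+\sum r_j=\sum p_i+\sum m_i+\sum r_j.$$
Passing to our basis of $T$ subtracts $2m_i$ for each $\mu_i\le0$, which leaves $\sum n_i$. It follows that on $T$
$$\det(\eta P)\in O^\times\cdot X^{-g}f(X)\qquad\text{and}\qquad v(\det B)=\sum n_i.\tag{8}$$

**Step 5: The elementary divisors.** We distribute the numbers $n_i$ as labels $n(\mathbf b)$ over the basis of $T$:
$$n(\hat{\mathbf e}_i)=\mu_i,\quad n(\mathbf f_i)=p_i,\quad n(\mathbf c)=p_{s+1},\quad n(\hat{\mathbf g}_j)=r_{2j},\quad n(\hat{\mathbf g}'_j)=r_{2j-1}.$$
The vectors $\mathbf v_l,\mathbf w_l$ with $l\ge1$ get the label $-x_*$. Let $H$ consist of the $\mathbf f_i$, of $\mathbf c$, and of all vectors with positive label. Let $G$ consist of the other basis vectors, and put $\Delta={\rm diag}(\ell^{-n(\mathbf b)})_{\mathbf b\in G}$. This is an integral matrix. We claim:

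1. $B_{GH}$ is integral;
2. for $\mathbf b\in H$, the row $\mathbf b$ of $B_{HH}$ and of $B_{HG}\Delta$ is divisible by $\ell^{n(\mathbf b)}$;
3. $B_{GG}\Delta$ is invertible over $O$.

Write $B=B_1+B_2$, where $B_1$ is the restriction of $B$ to the span of the $\mathbf e_i,\mathbf f_i,\mathbf c$, pulled back by the projection onto that span. By (a), the rows $\mathbf e_i$, $\mathbf f_i$, $\mathbf c$ of this restriction are divisible by $\ell^{m_i}$, $\ell^{p_i}$, $\ell^{p_{s+1}}$ respectively.

A vector in $H$ projects to one of these basis vectors or to $0$. A vector $\mathbf b\in G$ projects to $0$, to $\ell^{-m_i}\mathbf e_i$ or to $-\ell^{-m_i}\mathbf f_i$, where $m_i\le-n(\mathbf b)$. By (c) this inequality is strict unless $\mathbf b=\hat{\mathbf e}_i$. This proves 1 and 2 for $B_1$. It also shows that $(B_1)_{GG}\Delta$ is integral and vanishes modulo $\ell$ outside the columns $\hat{\mathbf e}_i$. Its block on the vectors $\hat{\mathbf e}_i\in G$ is the identity.

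The form $B_2$ consists of the diagonal blocks from Steps 1 and 2, together with integral entries in the column $\mathbf c$. Its only possible nonzero row in $H$ is the exceptional $\mathbf g'_1$. This row has entries $\delta$ and $b_2\in\delta O$, and in that case $\beta$ is a unit. So 1 and 2 hold for $B_2$ as well.

After multiplication by $\Delta$, the $G$-part of each of these diagonal blocks is invertible over $O$. We saw this in Step 2. In Step 1 the block is triangular, the trace form is perfect, and $v(\beta)\ge-x_{2j-1}$. Hence $B_{GG}\Delta$ is integral and block triangular modulo $\ell$, with invertible diagonal blocks. This proves 3.

By 1 and 3, $B_{GG}^{-1}B_{GH}$ is integral. By 2 and 3, so is $B_{HG}B_{GG}^{-1}$: a label in $H$ can be negative only if $H=\{\mathbf c\}$, and then $B_{HG}=0$. Therefore $B$ is equivalent over $O$ to
$$B_{GG}\oplus\big(B_{HH}-B_{HG}B_{GG}^{-1}B_{GH}\big).$$
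The first summand has elementary divisors $\ell^{n(\mathbf b)}$ for $\mathbf b\in G$. The second is ${\rm diag}(\ell^{n(\mathbf b)})_{\mathbf b\in H}$ times an integral matrix, which is invertible by (8).

So $\eta B$ has elementary divisors $\ell^{a_i}$. In particular $\eta D=\eta B-\eta E$ is integral. Lemma 3.1 now applies and finishes the proof of Theorem 1.1. $\square$

## 4. Abelian varieties and Jacobians

Let $\mathcal C$ be an isogeny class of dimension $g$ over $\mathbf F_q$ with Weil polynomial $f$. We call an abelian group $\Gamma$ of order $f(1)$ *admissible* if, for every prime $\ell$ including $p$, its $\ell$-part is $\bigoplus_{i=1}^{2g}\mathbf Z/\ell^{a_i}$ with $a$ admissible for $f$. The Hodge polygon of $\Gamma$ at $\ell$ has vertices $(k,a_1+\dots+a_{2g-k})$.

We use three facts from [Ry1] (Prop. 1, Cor. 2 and Thm. 1).

- The $\ell$-part of $A(\mathbf F_q)$ is the cokernel of $1-F$ on $T_\ell A$.
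- The Newton polygon of $f(1-X)$ lies on or above the Hodge polygon of $A(\mathbf F_q)$.
- If $f$ has no multiple roots, every group of order $f(1)$ that satisfies this inequality at all primes occurs in $\mathcal C$.

**Lemma 4.1:** *If $\ell\nmid q-1$, then $a$ is admissible if and only if the Newton polygon of $f(1-X)$ lies on or above the Hodge polygon.*

Proof: The roots of $h$ are the products $(1-\alpha)(1-q/\alpha)$ over the pairs of roots of $f$. In each product at least one factor is a unit. So the Newton polygon of $f(1-X)$ is that of $h$ followed by a horizontal segment. The inequality thus means that $v(h_k)\ge a_1+\dots+a_{2g-k}$ for $k\le g$.

Since $e=0$, this sum is a lower bound for every $w(I)$ with $|I|=2k$. Both conditions imply $a_g=0$. The bound is then attained by $I=\{1,\dots,k\}\cup I_k''$, which is different from $I_k$ if $k<g$. $\square$

If $f$ has no multiple roots, it has no real roots. Then $K=\mathbf Q[\pi]=\mathbf Q[X]/(f)$ is a product of CM fields $K_i$, and by [Ta] it is the endomorphism algebra of every member of $\mathcal C$. Let $K^+=\prod K_i^+$ be its real subalgebra. We consider the hypothesis

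(R) *each $K_i/K_i^+$ is ramified at a finite prime that does not divide $q(1-\pi)$.*

By Howe's theorem ([Ho] Thm. 1.1), a simple isogeny class contains a principally polarized variety if its CM field is ramified over the real subfield at a finite prime. Taking products, we see that under (R) the class $\mathcal C$ contains one.

**Theorem 4.2:** *Let $\Gamma$ be an abelian group of order $f(1)$.*

*i. If $\Gamma\cong A(\mathbf F_q)$ for some $A\in\mathcal C$ with a polarization of degree prime to $q-1$, then $\Gamma$ is admissible.*

*ii. If $f$ has no multiple roots, the converse holds.*

*iii. If in addition (R) holds, then $\Gamma$ is the group of points of a principally polarized member of $\mathcal C$ if and only if it is admissible.*

Proof: i. For $\ell\mid q-1$, the Tate module with its Weil pairing is a model, and we apply Theorem 1.1. For the other primes we apply Lemma 4.1.

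ii. Let $\Gamma$ be admissible. Cyclic groups always satisfy the polygon inequality. So Lemma 4.1 and Rybakov's theorem give an $A_1\in\mathcal C$ whose group agrees with $\Gamma$ at all $\ell\nmid q-1$. Let $\lambda$ be a polarization of $A_1$, with Weil pairing $\psi^\lambda$.

For $\ell\ne p$ let $(T_\ell,\psi_\ell,F)$ be a model for the $\ell$-part of $\Gamma$. Both $T_\ell\otimes\mathbf Q$ and $V_\ell A_1$ are free of rank one over $K_\ell=K\otimes\mathbf Q_\ell$. Both forms are of the shape ${\rm Tr}(cx\bar y)$ with $\bar c=-c$. After identifying the two spaces we therefore have $\psi_\ell=\psi^\lambda(b_\ell\,\cdot,\cdot)$ for some $b_\ell\in(K_\ell^+)^\times$.

Suppose that $b\in K^+$ lies in $b_\ell\,{\rm N}(K_\ell^\times)$, where ${\rm N}x=x\bar x$. Then $V_\ell A_1$ contains an $F$-stable lattice that is self-dual for $\psi^{\lambda b}$ and isomorphic to the model.

By weak approximation there is a totally positive $b$ with this property for all $\ell\mid q-1$. Let $A\in\mathcal C$ be obtained from $A_1$ by replacing its Tate modules at these primes with these lattices. Then $A(\mathbf F_q)\cong\Gamma$. Multiplying $\lambda b$ by a suitable positive integer prime to $q-1$ gives the required polarization.

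iii. Necessity follows from i. For sufficiency we now define the $b_\ell$ with respect to a principally polarized member $(A_0,\lambda)$ of $\mathcal C$. Choose primes $\mathfrak r_i$ of $K_i^+$ as in (R). Let $S$ be the set of primes $\ell\ne p$ that divide $f(1)$ or lie below some $\mathfrak r_i$. For $\ell\in S$ we take the models given by Theorem 1.1. For the other $\ell\ne p$ we take $T_\ell A_0$, so that $b_\ell=1$. We also put $b_p=1$.

We modify the model at each $\ell$ lying below some $\mathfrak r_i$. Write $K_\ell=K^0\times K^1$, where $K^1$ is the product of the fields in which $(1-\pi)(1-\bar\pi)$ is a unit. The completions at the $\mathfrak r_i$ above $\ell$ belong to $K^1$. By Hensel's lemma, $T_\ell$ is a corresponding orthogonal sum $T^0\oplus T^1$, and $T^1$ contributes nothing to the cokernel of $1-F$.

We replace $T^1$ by the maximal order of $K^1$ with the perfect form ${\rm Tr}(cx\bar y)$, where $c=-\bar c$ generates the inverse different. Such a $c$ exists because the relative different is generated by an element of the form $\theta-\bar\theta$. We are free to multiply $c$ by any unit of the completion of $K_i^+$ at $\mathfrak r_i$. Since $\mathfrak r_i$ is ramified, some such unit is not a norm. Hence the norm class of $b_\ell$ at $\mathfrak r_i$ can be prescribed at will.

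We use this freedom to make the product of all local norm residue symbols of $(b_\ell)$ equal to one for each $K_i/K_i^+$. By class field theory there is then a totally positive $b\in K^+$ that lies in $b_\ell{\rm N}(K_\ell^\times)$ for every $\ell$. As in ii., for each $\ell\ne p$ we obtain a lattice that is self-dual for $\lambda b$ and has the right cokernel. For almost all $\ell$ we can take $T_\ell A_0$.

At $p$ we have $b=x\bar x$ with $x\in K_p^\times$. Translating the covariant Dieudonné lattice of $A_0$ by $x^{-1}$ gives a $p$-divisible group that is self-dual for $\lambda b$. It is the product of its étale, local-local and multiplicative parts, and $\lambda b$ pairs the first of these with the last. We replace the étale part by that of $A_1$, transported by an isogeny, and the multiplicative part by its dual under $\lambda b$. The result is still self-dual.

These local data define a variety $A\in\mathcal C$ on which $\lambda b$ is a principal polarization. The $p$-part of $A(\mathbf F_q)$ depends only on the étale part of the $p$-divisible group. Hence $A(\mathbf F_q)\cong\Gamma$. $\square$

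**Proposition 4.3:** *For fixed $g$, the proportion of isogeny classes for which $f$ is irreducible and (R) holds tends to one as $q\to\infty$.*

Proof: By [DH] the number of classes has order of magnitude $q^{g(g+1)/4}$. Write $f=X^gf^+(X+q/X)$ with $f^+=Y^g+b_1Y^{g-1}+\dots+b_g$, so that $b_i\ll q^{i/2}$. The same bounds applied to the factors show that a reducible $f^+$ occurs in a negligible proportion of classes. If $f^+$ is irreducible and does not divide $Y^2-4q$, then $f$ is irreducible.

In this case $K=K^+(\sqrt{Y^2-4q})$, and the norm of $Y^2-4q$ to $\mathbf Q$ is
$$f^+(2\sqrt q)\,f^+(-2\sqrt q)=U^2-4qV^2,$$
where $U=b_g+4qb_{g-2}+\cdots$ and $V=b_{g-1}+4qb_{g-3}+\cdots$, with $b_0=1$. The classes with $V=0$ are negligible.

If a prime not dividing $q(q-1)$ occurs in this norm to an odd power, then some prime above it ramifies in $K/K^+$. A ramified prime that divides $1-\pi$ also divides $1-\bar\pi$, and hence $q-1$. So (R) can fail only if $U^2-dZ^2=4qV^2$ for an integer $Z$ and a squarefree divisor $d$ of $q(q-1)$, of either sign.

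Fix $b_1,\dots,b_{g-1}$ with $V\ne0$. There are $\ll q^\varepsilon$ choices of $d$. For each of them there are $\ll q^\varepsilon$ solutions $U\ll q^{g/2}$. Indeed, the divisor bound limits the factorizations if $d=1$, and the ideals $(U+Z\sqrt d)$ otherwise, and each such ideal has $\ll\log q$ generators of this size. This is negligible compared with the range $q^{g/2}$ of $b_g$. $\square$

**Corollary 4.4:** *Let $\mathcal C$ be a class of absolutely simple surfaces whose Weil polynomial $X^4+b_1X^3+\cdots$ is irreducible and satisfies (R). An abelian group of order $f(1)$ is the group of points of the Jacobian of a genus two curve in $\mathcal C$ if and only if it has at most four generators and, at every prime $\ell$, its exponents satisfy $a_2\le e$ and*
$$v(2q+2+b_1)\ge a_1+a_3\qquad\text{or}\qquad v(2q+2+b_1)\in a_1+a_2+2(a_3-e)^++2\mathbf N.$$

Proof: By Weil's theorem an absolutely simple principally polarized surface over $\mathbf F_q$ is a Jacobian over $\mathbf F_q$ (cf. [HNR]). If $a_2\le e$, the least value of $w(I)$ on the pairs $I\ne\{3,4\}$ is $w(\{2,4\})=a_1+a_3$. Now apply Theorem 4.2.iii. $\square$

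**Example:** Let $q=19$ and $f=(X^2-8X+19)(X^2+7X+19)$, so that $h=(12-t)(27-t)$. At $\ell=3$ the roots of $f(1-X)$ have valuations $\frac12,\frac12,\frac32,\frac32$. By Rybakov's theorem the group $\mathbf Z/9\times\mathbf Z/36$ occurs in this class.

Its exponents at $3$ are $(0,0,2,2)$, and $e=2$. Thus $w(I_1)=0$, while $w(I)\ge2$ for every other pair $I$. But $v(h_1)=v(39)=1$. The inequality $v(h_1)\ge w(I_1)$ holds and only the parity is wrong. By Theorem 1.1, every polarization of a surface in this class with this group has degree divisible by $3$.
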